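\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tail}{Tail}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Cy}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp local boundedness for mixed parabolic equations]{Sharp local boundedness for mixed local and nonlocal quasilinear parabolic equations}
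\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak subsolutions of mixed local and nonlocal parabolic equations of $p$-Laplace type for all $1<p<\infty$. We show that local boundedness is equivalent to the vanishing of a scale invariant quantity of Morrey type, and we give a supremum estimate. The tail only needs to be integrable in time, and the source may have critical growth and belong to a borderline Lorentz space. For $p<\frac{2N}{N+2}$ we obtain boundedness at the endpoint integrability exponent $\frac{N(2-p)}p$, and also under a weaker condition imposed at a single time. Semicontinuity follows without global bounds. Examples show that the hypotheses are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded domain, and let $T>0$, $1<p<\infty$ and $0<s<1$. This article is about the local boundedness of weak subsolutions of
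\begin{equation}\label{eq}
\partial_tu+\mathcal Lu-\Div\mathcal B(x,t,u,\nabla u)=g(x,t,u)\quad\text{in }\Om_T=\Om\times(0,T).
\end{equation}
The nonlocal operator acts at each time by
\[
\langle\mathcal Lu,\phi\rangle=\int_{\R^N}\int_{\R^N}\mathcal A\big(x,y,t,u(x,t),u(y,t)\big)\big(\phi(x)-\phi(y)\big)K(x,y,t)\,dx\,dy.
\]
The kernel $K$ is measurable, and $\mathcal A,\mathcal B,g$ are Carath\'eodory functions. For some $\Lambda\ge1$ we assume
\begin{gather}
\mathcal A(x,y,t,a,b)(a-b)\ge0,\quad|\mathcal A(x,y,t,a,b)|\le\Lambda|a-b|^{p-1},\quad0\le K\le\frac{\Lambda}{|x-y|^{N+ps}},\label{A}\\
\mathcal B(x,t,u,\zeta)\cdot\zeta\ge\Lambda^{-1}|\zeta|^p,\qquad|\mathcal B(x,t,u,\zeta)|\le\Lambda|\zeta|^{p-1},\label{B}\\
|g(x,t,u)|\le\Lambda(1+|u|)^{l-1}+h(x,t),\qquad0\le h\in L^{\gamma,\rho}_\loc(\Om_T).\label{g}
\end{gather}
Here $L^{\gamma,\rho}$ is the Lorentz space with
\[
\gamma=\frac{N+p}p,\qquad\rho=\frac{N+p}{N(p-1)+p}.
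\]
It contains $L^{\gamma_0}_\loc$ for every $\gamma_0>\gamma$. Since \eqref{g} becomes weaker as $l$ grows, we always take $l\ge\max\{p,2\}$. The model equation is
\begin{equation}\label{model}
\partial_tu+(-\Delta_p)^su-\Delta_pu=0.
\end{equation}
The purely local case $K=0$ is allowed.

We first recall earlier work. Put $\kappa=1+\frac2N$. Garain and Kinnunen \cite[Theorem 3.1]{GK} proved that subsolutions of \eqref{eq} are locally bounded above if $p>\frac{2N}{N+2}$, $l<p\kappa$ and $h\in L^{\gamma_0l'}_\loc$ with $\gamma_0>\gamma$. For $p\le\frac{2N}{N+2}$ they assume in \cite[Theorem 3.2]{GK} that $l\le2$, that $h$ is locally bounded, that $u\in L^m_\loc$ for some $m>\frac{N(2-p)}p$, and that $u$ is a limit of bounded subsolutions. Both theorems need a tail that is bounded in time. Related results for mixed equations are in Fang--Shang--Zhang \cite{FSZ} and R\u adulescu--Shang--Zhang \cite{RSZ}.

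Tails that are only integrable in time were introduced into the linear nonlocal theory by Kassmann--Weidner \cite{KW}. They were later treated by Liao \cite{L2} and Kumagai--Wang--Zhang \cite{KWZ} for the fractional $p$-Laplacian, by De Filippis \cite{DF} for the fractional porous medium equation, and by Kar \cite{Kar} for mixed equations with $p=2$. For the purely local equation the condition $m>\frac{N(2-p)}p$ is classical, see DiBenedetto \cite[Chapter V]{DiB}. B\"ogelein--Duzaar--Gianazza--Liao \cite{BDGL} prove quantitative bounds under this condition, also for systems, without assuming boundedness in advance. They point out that their iteration fails at $m=\frac{N(2-p)}p$. In the single case $p=\frac{2N}{N+2}$, qualitative boundedness is due to Ciani--Henriques--Savchenko--Skrypnik \cite{CHSS}, see \cite[Remark 1.6]{BDGL}.

Our main result is Theorem \ref{main}, a necessary and sufficient condition for local boundedness together with a supremum estimate. It holds for all $p$ and $l$, needs no approximation hypothesis, and uses a tail that is only integrable in time. It has the following consequences.
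\begin{itemize}
\item If $p\ge\frac{2N}{N+2}$ and $l\le p\kappa$, every subsolution is locally bounded above. Both endpoints are included (Theorem \ref{leb}).
\item If $p<\frac{2N}{N+2}$ and $l=2$, a subsolution is locally bounded above if and only if locally $|\{u>\lambda\}|=o(\lambda^{-N(2-p)/p})$. In particular, $u_+\in L^{N(2-p)/p}_\loc$ is enough (Theorem \ref{leb}).
\item If $p<2$ and $l=2$, a vanishing Morrey condition at one time gives boundedness at all later times (Theorem \ref{slice}). This condition asks for no integrability beyond $L^2$.
\item The semicontinuity results of \cite{GK}, proved there for $g=0$ and under a one-sided bound in all of $\R^N\times(0,T)$, hold under \eqref{g} with only a local bound (Theorem \ref{usc}).
\end{itemize}
To our knowledge, the second and third statements are new even for local subsolutions of the parabolic $p$-Laplace equation.

When $p<\frac{2N}{N+2}$, the parabolic Sobolev inequality gives no gain of integrability. We therefore run a De Giorgi iteration on all intrinsic cylinders at once, and the gain in one cylinder comes from the sparseness of higher level sets in smaller cylinders. Several other ingredients are borrowed. Cancelling the tail by a time dependent level is an idea of \cite{KW}, see also \cite{L2,KWZ}. Choosing the level increments during the iteration goes back to Kilpel\"ainen--Mal\'y \cite{KM}, and Lorentz conditions for the local degenerate equation appear in Liskevich--Skrypnik--Sobol \cite{LSS}. Morrey criteria are known for the semilinear heat equation, see Souplet \cite{S} and its references. For the role of critical Marcinkiewicz and Morrey spaces in the Cauchy problem for fast diffusion, see V\'azquez \cite{V1,V2}. The passage from a De Giorgi lemma to semicontinuity follows Liao \cite{L1}.

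Section 2 fixes the setting. The boundedness results are in Section 3, semicontinuity is treated in Section 4, and Section 5 contains the examples.

\section{Functional setting and auxiliary results}

\subsection{Notation}
We write $a_+=\max\{a,0\}$ and $p'=\frac p{p-1}$, and $\chi_E$ is the characteristic function of $E$. For $z_0=(x_0,t_0)$ we use the backward cylinder $\Q_r(z_0)=B_r(x_0)\times(t_0-r^p,t_0)$. Unless stated otherwise, constants $C$ depend only on $N,p,s,\Lambda,l$ and on the exponent $m$ of Section 3. We set
\[
m_*=\frac{N(l-p)}p+l-2,\qquad M=2l\gamma,\qquad\beta=\frac p{2-p}\quad(\text{if }p<2).
\]
Then $m_*-l=\frac Np(l-p\kappa)$, and $m_*=\frac{N(2-p)}p$ when $l=2$.

If $h^\sharp$ is the decreasing rearrangement of $h\chi_E$, the Lorentz quasinorm is
\[
\|h\|_{\gamma,\rho,E}=\Big(\int_0^\infty\big(V^{1/\gamma}h^\sharp(V)\big)^\rho\,\frac{dV}V\Big)^{1/\rho}.
\]
Since $\rho<\gamma$, we have $\|h\|_{L^\gamma(E)}\le C\|h\|_{\gamma,\rho,E}$.

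\subsection{Weak solutions}
For an interval $I$ we define the tail
\[
\Tail(v;x_0,r,I)=\int_I\int_{\R^N\setminus B_r(x_0)}\frac{|v(y,t)|^{p-1}}{|y-x_0|^{N+ps}}\,dy\,dt.
\]

\begin{Definition}\label{def}
A measurable function $u:\R^N\times(0,T)\to\R$ is a weak subsolution of \eqref{eq} if
\[
u\in L^p_\loc(0,T;W^{1,p}_\loc(\Om))\cap C_\loc(0,T;L^2_\loc(\Om)),\qquad g(\cdot,\cdot,u)\in L^1_\loc(\Om_T),
\]
the function $|u(y,t)|^{p-1}(1+|y|)^{-N-ps}$ is integrable over $\R^N\times I$ for every $I\Subset(0,T)$, and
\begin{equation}\label{weak}
\iint_{\Om_T}\big(-u\,\partial_t\phi+\mathcal B(x,t,u,\nabla u)\cdot\nabla\phi\big)\,dx\,dt+\int_0^T\langle\mathcal Lu,\phi\rangle\,dt\le\iint_{\Om_T}g(x,t,u)\phi\,dx\,dt
\end{equation}
for all nonnegative $\phi\in C_c^\infty(\Om_T)$. Supersolutions satisfy the opposite inequality.
\end{Definition}

This class contains the subsolutions in \cite[Theorems 3.1 and 3.2]{GK}. If $u$ is a supersolution, then $-u$ is a subsolution of an equation with the same structure. Hence it is enough to discuss subsolutions.

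\subsection{Auxiliary results}
Let $U'$ be open and $f\in W^{1,p}(U')$. If $U+\vartheta y\subset U'$ for $0\le\vartheta\le1$, then
\begin{equation}\label{trans}
\int_U|f(x+y)-f(x)|^p\,dx\le|y|^p\int_{U'}|\nabla f|^p\,dx.
\end{equation}
In particular, $W^{1,p}(D)$ embeds into $W^{s,p}(D)$ for bounded convex $D$. The next lemma is \cite[Chapter I, Proposition 3.1]{DiB}.

\begin{Lemma}\label{sob}
If $B$ is a ball and $W\in L^\infty(I;L^2(B))\cap L^p(I;W_0^{1,p}(B))$, then
\[
\int_I\int_B|W|^{p\kappa}\,dx\,dt\le C(N,p)\Big(\int_I\int_B|\nabla W|^p\,dx\,dt\Big)\Big(\esssup_I\int_BW^2\,dx\Big)^{p/N}.
\]
\end{Lemma}

It follows that every weak subsolution belongs to $L^{p\kappa}_\loc(\Om_T)$.

\section{Local boundedness results}

Fix $0<R\le1$ and $m>l-1$. To a level $\lambda\ge1$ and a point $z=(x,t)\in\R^{N+1}$ we attach the intrinsic cylinder
\[
\Cy_\lambda(z)=B_{r_\lambda}(x)\times(t-\tau_\lambda,t),\qquad r_\lambda=R\lambda^{\frac{p-l}p},\quad\tau_\lambda=R^p\lambda^{2-l}.
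\]
Both $r_\lambda$ and $\tau_\lambda$ are nonincreasing in $\lambda$, and
\begin{equation}\label{scal}
\tau_\lambda=\lambda^{2-p}r_\lambda^p,\qquad\lambda^{l-2}\le\tau_\lambda^{-1},\qquad|\Cy_\lambda|=\lambda^{-m_*}|\Q_R|.
\end{equation}
For $k\ge1$ and $E\subset\Om_T$ we measure the concentration of $u$ by
\begin{equation}\label{M}
\M(k,E)=\sup_{\lambda\ge k}\ \sup_{z\in\R^{N+1}}\frac1{\lambda^m|\Cy_\lambda|}\iint_{\Cy_\lambda(z)\cap E\cap\{u>\lambda\}}u^m\,dx\,dt.
\end{equation}
This quantity is nonincreasing in $k$ and nondecreasing in $m$. Our main result is proved by combining Lemmas \ref{high} and \ref{DG} below.

\begin{Theorem}\label{main}(\textbf{Boundedness criterion})
Let $1<p<\infty$ and $m>l-1$. There are constants $\eps\in(0,1)$ and $C$, depending only on $N,p,s,\Lambda,l,m$, with the following property. Let $u$ be a weak subsolution of \eqref{eq} and let $\Q_R=\Q_R(x_0,t_0)\Subset\Om_T$ with $R\le1$. If $k\ge1$ and $\M(k,\Q_R)\le\eps$, then
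\begin{equation}\label{est}
\esssup_{\Q_{R/2}(x_0,t_0)}u\le C\Big(k+\Tail\big(u_+;x_0,\tfrac R2,(t_0-R^p,t_0)\big)+\|h\|_{\gamma,\rho,\Q_R}^\rho\Big).
\end{equation}
Consequently, $u$ is locally bounded above in $\Om_T$ if and only if $\M(k,\Q_R)\to0$ as $k\to\infty$ for every such cylinder.
\end{Theorem}

\begin{proof}
By monotonicity we may assume $m\le l$, and we translate $(x_0,t_0)$ to the origin. After adding to $k$ a fixed multiple of the last two terms in \eqref{est}, we may assume that \eqref{small} holds and that both terms are at most $k$.

Let $z_1=(x_1,t_1)\in\Q_{R/2}$, $r=r_k/4$, $\tau=k^{2-p}r^p$ and $Q=B_r(x_1)\times(t_1-\tau,t_1)$. Then $Q\subset\Cy_k(z_1)\cap\Q_{3R/4}$. If $\eps$ is small, Lemma \ref{high} gives $\fint_Q(u-k)_+^M\le k^M$. Since $k\ge1$ and $k^{l-2}\le\tau^{-1}$, condition \eqref{gDG} holds with $\mu=\delta=k$. Using \eqref{cov2} in $B_R$ and the inequality $|y-x_1|\ge|y|/2$ outside $B_R$, we find
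\[
\Tail\big((u-k)_+;x_1,r,(t_1-\tau,t_1)\big)\le Ck.
\]
Lemma \ref{DG} now gives $u\le Ck$ almost everywhere in $B_{r/2}(x_1)\times(t_1-2^{-p}\tau,t_1)$. These sets cover $\Q_{R/2}$, so \eqref{est} follows. Conversely, if $u$ is bounded above in $\Q_R$, then $\M(k,\Q_R)=0$ for large $k$.
\end{proof}

Next we specialize the criterion to Lebesgue and Marcinkiewicz spaces.

\begin{Theorem}\label{leb}(\textbf{Local boundedness})
Let $1<p<\infty$ and let $u$ be a weak subsolution of \eqref{eq}.
\begin{enumerate}
\item[(a)] If $l\le p\kappa$, then $u$ is locally bounded above.
\item[(b)] If $l>p\kappa$, then $u$ is locally bounded above if and only if
\begin{equation}\label{marc}
\lim_{\lambda\to\infty}\lambda^{m_*}|\{u>\lambda\}\cap E|=0\quad\text{for every }E\Subset\Om_T.
\end{equation}
This holds in particular when $u_+\in L^{m_*}_\loc(\Om_T)$.
\item[(c)] If $m\ge m_*$ and $m>l-1$, then \eqref{est} holds for every $k\ge1$ such that
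\[
\fint_{\Q_R}u_+^m\chi_{\{u>k\}}\,dx\,dt\le\eps k^{m-m_*}.
\]
For $m>m_*$ one may take $k=1+\big(\eps^{-1}\fint_{\Q_R}u_+^m\,dx\,dt\big)^{1/(m-m_*)}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $m\ge m_*$, \eqref{scal} gives $\M(k,\Q_R)\le k^{m_*-m}\fint_{\Q_R}u_+^m\chi_{\{u>k\}}$. This proves (c). In case (a) we have $m_*\le l$ and $u\in L^l_\loc(\Om_T)$, so (c) applies with $m=l$ and $k$ large.

In case (b) we have $m_*>l$, and again we take $m=l$. Put $\omega(k)=\sup_{\lambda\ge k}\lambda^{m_*}|\{u>\lambda\}\cap\Q_R|$. For $\lambda\ge k$,
\[
\iint_{\Q_R\cap\{u>\lambda\}}u^l\,dx\,dt\le\sum_{i\ge0}(2^{i+1}\lambda)^l\,\omega(k)\,(2^i\lambda)^{-m_*}\le C\omega(k)\lambda^{l-m_*}.
\]
Hence $\M(k,\Q_R)\le C\omega(k)/|\Q_R|$, which tends to zero under \eqref{marc}. The necessity of \eqref{marc} is clear.
\end{proof}

For $m=l<p\kappa$ the exponent in (c) is $\frac p{N(p\kappa-l)}$, as in \cite[Theorem 3.1]{GK}. For $l=2$ it is $\frac p{N(p-2)+mp}$, as in \cite[Theorem 1.1]{BDGL}. In the singular range, information at one time is enough.

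\begin{Theorem}\label{slice}(\textbf{Local boundedness from one time})
Let $1<p<2$, $l=2$, $m>1$ and $t_1\in(0,T)$. Let $u$ be a weak subsolution of \eqref{eq} such that
\begin{equation}\label{morrey}
\lim_{r\to0}\ \sup_{x\in\Om'}\ r^{\frac p{2-p}}\Big(\fint_{B_r(x)}u_+(y,t_1)^m\,dy\Big)^{1/m}=0\quad\text{for every }\Om'\Subset\Om.
\end{equation}
Then $u$ is locally bounded above in $\Om\times(t_1,T)$.
\end{Theorem}

For $p<\frac{2N}{N+2}$, condition \eqref{morrey} holds if $u_+(\cdot,t_1)\in L^{N(2-p)/p}_\loc(\Om)$. It also holds, with $m=2$, for the function $|x_1|^{-a}$ with any $0<a<\frac12$, although this function is not in $L^{1/a}_\loc$.

\begin{proof}
By H\"older's inequality we may assume $m\le2$. We shall find $\tau_0\in(0,1)$, depending only on $N,p,s,\Lambda,m$, such that $u$ is locally bounded above for $t_1<t<\min\{t_1+\tau_0,T\}$. Since $u$ is continuous with values in $L^2_\loc$, condition \eqref{morrey} then holds at each of these times, and the argument can be repeated.

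Fix a ball $B_R\Subset\Om$ with $R\le1$, centered at the origin after a translation, and let $I=(t_1,t_2)$ with $t_2<\min\{t_1+\tau_0,T\}$. Put
\[
b=\max\{4^\beta,2^{N+p+1}\},\qquad\lambda_j=b^j,\qquad\varrho_j=\lambda_j^{-1/\beta}\le4^{-j},\qquad R_j=\tfrac12(1+2^{-j})R,
\]
and define the finite numbers
\[
Y_j=\sup_{t\in I}\ \sup_{x\in\R^N}\frac1{\lambda_j^m\varrho_j^N}\int_{B_{\varrho_j}(x)\cap B_{R_j}\cap\{u(\cdot,t)>\lambda_j\}}u^m\,dy.
\]
Write $\lambda=\lambda_j$ and $r=\varrho_j$, so that $\lambda^{2-p}r^p=1$. For $\varrho\ge r$, $0<a\le m$ and $t\in I$, a covering argument and H\"older's inequality give
\begin{equation}\label{slcov}
\int_{B_\varrho(x)\cap B_{R_j}\cap\{u(\cdot,t)>\lambda\}}u^a\,dy\le C\lambda^a\varrho^N\min\{Y_j,Y_j^{a/m}\}.
\end{equation}

Let $j$ be large and let $B_r(\bar x)$ meet $B_{R_{j+1}}$. Then $D=B_{3r}(\bar x)\subset B_{(R_j+R_{j+1})/2}$. We apply Lemma \ref{energy} with $\sigma=m$, the constant level $\ell=\lambda$, and a time independent cutoff that equals $1$ in $B_r(\bar x)$, is supported in $B_{2r}(\bar x)$ and has gradient at most $C/r$. By \eqref{slcov} on dyadic annuli, we may take
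\[
F(t)=C\lambda r^{p-ps}Y_j^{\frac{p-1}m}+C2^{j(N+p)}\int_{\R^N\setminus B_{R/2}}\frac{u_+(y,t)^{p-1}}{|y|^{N+ps}}\,dy.
\]
Below, $o(1)$ tends to zero as $j\to\infty$, uniformly in $\bar x$. We divide \eqref{en} by $\lambda^mr^N$ and estimate its right-hand side.
\begin{itemize}
\item The initial term is $o(1)$ by \eqref{morrey}.
\item The cutoff term and the part $\Lambda(1+u)$ of $g$ contribute at most $C\tau_0Y_j$ by \eqref{slcov}.
\item The term with $F$ is at most $C\lambda^{-1}Y_j^{(m-1)/m}\int_IF\,dt\le o(1)(1+Y_j)$, because $p<2$.
\item Since $(m-1)\gamma'\le m$, H\"older's inequality bounds the term with $h$ by
\[
C\|h\|_{L^\gamma(B_R\times I)}\lambda^{-1/\rho}Y_j^{N/(N+p)}\le o(1)(1+Y_j).
\]
\end{itemize}
On $\{u>b\lambda\}$ we have $\Psi(w)\ge u^m/C$. Therefore
\[
Y_{j+1}\le C\tau_0Y_j+o(1)(1+Y_j).
\]
If $C\tau_0\le\frac12$, then $Y_j\to0$. For any cylinder $\Q_{R'}(z)\Subset B_{R/2}\times I$, the radii $R'\lambda^{-1/\beta}$ in \eqref{M} are comparable to $\varrho_i$ when $\lambda_i\le\lambda\le\lambda_{i+1}$. Thus $\M(\lambda_j,\Q_{R'}(z))\le C(R')\sup_{i\ge j}Y_i\to0$, and Theorem \ref{main} applies.
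\end{proof}

\subsection{Preliminaries}
For $1<\sigma\le2$, $\lambda>0$ and $a\ge0$ let
\[
\psi(a)=(\lambda+a)^{\sigma-1}-\lambda^{\sigma-1},\qquad\Psi(a)=\int_0^a\psi.
\]
The function $\psi$ is concave and Lipschitz. Moreover $\Psi(a)\le(\lambda+a)^\sigma$, and $\Psi(a)\ge c(\sigma)(\lambda+a)^\sigma$ for $a\ge\lambda$.

\begin{Lemma}\label{energy}(\textbf{Energy estimate})
Let $u$ be a weak subsolution of \eqref{eq}. Let $D\Subset\Om$ be open and convex with diameter at most $2$, and let $I=(t_1,t_2)\Subset(0,T)$. Let $\xi=\varphi(x)\eta(t)$, where $\varphi,\eta$ are Lipschitz functions with values in $[0,1]$ and $\supp\varphi\subset D$. Let $\ell$ be absolutely continuous on $\overline I$ and put $w=(u-\ell(t))_+$. Suppose that $F\in L^1(I)$ satisfies
\[
\Lambda\int_{\R^N\setminus D}w(y,t)^{p-1}\big(K(x,y,t)+K(y,x,t)\big)\,dy\le F(t)\quad\text{for }x\in\supp\varphi.
\]
Then, with $C=C(N,p,s,\Lambda,\sigma)$,
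\begin{equation}\label{en}
\begin{split}
&\sup_I\int_D\Psi(w)\xi^p\,dx+\int_I\int_D\psi'(w)|\nabla w|^p\xi^p\,dx\,dt\le C\int_{D\times\{t_1\}}\Psi(w)\xi^p\,dx\\
&\qquad+C\iint_{(D\times I)\cap\{w>0\}}\Big((\lambda+w)^{\sigma+p-2}\|\nabla\xi\|_\infty^p+(\lambda+w)^\sigma\|\partial_t\xi\|_\infty\Big)\,dx\,dt\\
&\qquad+C\int_I\int_D\big(|g|+F-\ell'\big)_+\psi(w)\xi^p\,dx\,dt.
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
We abbreviate $\mathcal A_{xy}=\mathcal A(x,y,t,u(x,t),u(y,t))$. For test functions supported in $\supp\varphi\times I$, the nonlocal term in \eqref{weak} is the sum of the integral over $D\times D$ and of $\iint f\phi\,dx\,dt$, where
\[
f(x,t)=\int_{\R^N\setminus D}\big(\mathcal A_{xy}K(x,y,t)-\mathcal A_{yx}K(y,x,t)\big)\,dy.
\]
The first part is a bounded functional on $L^p(I;W^{1,p}(D))$, and $f\in L^1(\supp\varphi\times I)$. If $w(x,t)>0$, then $u(y,t)-u(x,t)\le w(y,t)$, so $f(x,t)\ge-F(t)$ by \eqref{A}.

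Put $v=u-\ell(t)$. The distribution $\partial_tv$ is thus bounded above by the sum of a bounded functional on $L^p(I;W^{1,p}(D))$ and the integrable function $g-f-\ell'$. Let $\psi_n(a)=\min\{\psi(a_+),n\}$. We mollify this inequality in time and test it with $\psi_n(v_\epsilon)\xi^p\chi(t)$, where $v_\epsilon$ is the mollification of $v$ and $\chi$ is a cutoff in time. Along a sequence $\epsilon\to0$, the functions $\psi_n(v_\epsilon)$ converge to $\psi_n(v)$ boundedly almost everywhere and weakly in $L^p(W^{1,p})$, so we may pass to the limit. We then let $\chi$ tend to $\chi_{(t_1,t)}$, using the continuity of $u$ in $L^2$. Finally we bound $g-f-\ell'$ by $(|g|+F-\ell')_+$ on $\{w>0\}$ and let $n\to\infty$. With $\phi=\psi(w)\xi^p$ this gives, for every $t\in I$,
\[
\Big[\int_D\Psi(w)\xi^p\,dx\Big]_{t_1}^t+\int_{t_1}^t(J_1+J_2)\le\int_{t_1}^t\int_D\Big(\Psi(w)\,\partial_t\xi^p+(|g|+F-\ell')_+\phi\Big),
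\]
where
\[
J_1=\int_D\mathcal B\cdot\nabla\phi\,dx,\qquad J_2=\int_D\int_D\mathcal A_{xy}\big(\phi(x)-\phi(y)\big)K\,dx\,dy.
\]
Put $\Theta=\psi(w)^p\psi'(w)^{1-p}$, so that $\Theta\le C(\lambda+w)^{\sigma+p-2}\chi_{\{w>0\}}$.

\textbf{Estimate of $J_1$:} By \eqref{B} and Young's inequality,
\[
J_1\ge\frac1{2\Lambda}\int_D\psi'(w)|\nabla w|^p\xi^p\,dx-C\int_D\Theta|\nabla\xi|^p\,dx.
\]

\textbf{Estimate of $J_2$:} Suppose $u(x)\ge u(y)$; the other case is symmetric. The integrand can be negative only if $\phi(x)<\phi(y)$, which forces $w(y)>0$ and $\xi(x)<\xi(y)$. Then $d=u(x)-u(y)=w(x)-w(y)$, and the concavity of $\psi$ gives
\[
0>\phi(x)-\phi(y)\ge\xi(y)^{p-1}\Big(\psi'(w(x))\,d\,\xi(y)-p\,\psi(w(x))\,|\xi(x)-\xi(y)|\Big).
\]
Hence $d\,\xi(y)\le p\,\psi(w(x))\psi'(w(x))^{-1}|\xi(x)-\xi(y)|$, and so
\[
\mathcal A_{xy}\big(\phi(x)-\phi(y)\big)\ge-\Lambda p\,(d\,\xi(y))^{p-1}\psi(w(x))|\xi(x)-\xi(y)|\ge-\Lambda p^p\,\Theta(x)|\xi(x)-\xi(y)|^p.
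\]
Since $|y|^{p-N-ps}$ is integrable over $B_2$, we obtain $J_2\ge-C\|\nabla\xi\|_\infty^p\int_D\Theta\,dx$.

The two estimates prove \eqref{en}.
\end{proof}

\begin{Lemma}\label{cover}
Let $\lambda\ge k\ge1$, $x\in\R^N$ and $Y=\M(k,E)$, and let $J$ be an interval of length at most $2\tau_\lambda$. If $0\le a\le m$ and $\varrho\ge r_\lambda/4$, then
\begin{equation}\label{cov1}
\iint_{(B_\varrho(x)\times J)\cap E\cap\{u>\lambda\}}u^a\,dy\,dt\le C\lambda^a\varrho^N\tau_\lambda Y.
\end{equation}
Moreover,
\begin{equation}\label{cov2}
\Tail\big((u-\lambda)_+\chi_E;x,r_\lambda/4,J\big)\le C\lambda Y.
\end{equation}
\end{Lemma}

\begin{proof}
The set $B_\varrho(x)\times J$ is covered by $C(\varrho/r_\lambda)^N$ cylinders $\Cy_\lambda(z)$, and $u^a\le\lambda^{a-m}u^m$ on $\{u>\lambda\}$. This gives \eqref{cov1}. Applying it with $a=p-1$ on dyadic annuli, we bound the tail by $C\lambda^{p-1}r_\lambda^{-ps}\tau_\lambda Y=Cr_\lambda^{p-ps}\lambda Y\le C\lambda Y$.
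\end{proof}

The next lemma is the central step. In it, balls and cylinders with no indicated center are centered at $x_0=0$ and $(x_0,t_0)=(0,0)$.

\begin{Lemma}\label{high}(\textbf{Higher integrability})
Let $l-1<m\le l$, and let $u$ be a weak subsolution in a neighborhood of $\overline{\Q_R}$, $R\le1$. There are $\eps_0>0$ and $C$ such that, if $0<\eps\le\eps_0$, $k\ge1$ and
\begin{equation}\label{small}
\M(k,\Q_R)\le\eps,\qquad\Tail\big(u_+;0,\tfrac R2,(-R^p,0)\big)\le\eps k,\qquad\|h\|_{L^\gamma(\Q_R)}\le\eps k^{1/\rho},
\end{equation}
then
\[
\iint_{\Cy_k(z)\cap\Q_{3R/4}}(u-k)_+^M\,dx\,dt\le C\eps k^M|\Cy_k|\quad\text{for every }z\in\R^{N+1}.
\]
\end{Lemma}

\begin{proof}
Let $\sigma=m-l+2\in(1,2]$, $b=2^{N+p}$ and $\theta=b^{-M-1}$. For $j\ge0$ put
\[
\lambda_j=b^jk,\qquad R_j=\tfrac14(3+2^{-j})R,\qquad\hat R_j=\tfrac12(R_j+R_{j+1}),\qquad Y_j=\M(\lambda_j,\Q_{R_j}).
\]
We prove by induction that $Y_j\le\eps\theta^j$. For $j=0$ this is part of \eqref{small}. Assume it for some $j$, and put $Z=\eps\theta^{jN/(N+p)}$. Since $\theta\le2^{-N-p}$,
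\begin{equation}\label{Z}
2^{jp}Y_j\le Z,\qquad Z^{1/N}\le\eps^{1/N}2^{-j}.
\end{equation}

\textbf{Step 1: energy bounds in every intrinsic cylinder.}
Let $\lambda\ge\lambda_j$ and $z=(\bar x,\bar t)$, and write $r=r_\lambda$, $\tau=\tau_\lambda$. Put
\begin{gather*}
D=B_{4r}(\bar x)\cap B_{R_j},\qquad I=(\bar t-2\tau,\bar t)\cap(-R_j^p,0),\\
G=\big(B_{2r}(\bar x)\times(\bar t-\tau,\bar t)\big)\cap\Q_{\hat R_j}.
\end{gather*}
We may assume that $G$ is nonempty. Choose $\xi=\varphi\eta$ equal to $1$ on $G$, with $\supp\varphi\subset B_{3r}(\bar x)\cap B_{(R_j+\hat R_j)/2}$, with $\eta=0$ at the left endpoint of $I$, and with $|\nabla\xi|\le C2^j/r$ and $|\partial_t\xi|\le C2^j/\tau$.

Let $x\in\supp\varphi$. Then $|x-y|\ge|y-\bar x|/4$ for $y\notin B_{4r}(\bar x)$, and $|x-y|\ge2^{-j-5}|y|$ for $y\notin B_{R_j}$. Hence, for any level $\ell\ge\lambda$, the function
\[
F(t)=C\int_{B_{R_j}\setminus B_{4r}(\bar x)}\frac{(u-\lambda)_+^{p-1}}{|y-\bar x|^{N+ps}}\,dy+Cb^j\int_{\R^N\setminus B_{R/2}}\frac{u_+^{p-1}}{|y|^{N+ps}}\,dy
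\]
is admissible in Lemma \ref{energy}. By \eqref{cov2} and \eqref{small},
\[
\int_IF\,dt\le C\lambda Y_j+Cb^j\eps k\le C\eps\lambda\le\lambda
\]
if $\eps_0$ is small. We take $\ell(t)=\lambda+\int_{\inf I}^tF$. Then $\lambda\le\ell\le2\lambda$, and $F-\ell'=0$. Where $w>0$ we have $u>\lambda\ge1$ and $\lambda+w\le u$. With $A=(D\times I)\cap\{u>\lambda\}$, the right-hand side of \eqref{en} is therefore at most
\[
C\iint_A\Big(2^{jp}r^{-p}u^{\sigma+p-2}+2^j\tau^{-1}u^\sigma+u^m\Big)\,dx\,dt+C\iint_Ahu^{\sigma-1}\,dx\,dt.
\]
The exponents in the first integral lie in $[0,m]$. By \eqref{cov1} and \eqref{scal}, that integral is at most $C2^{jp}\lambda^\sigma r^NY_j$. Next, $(\sigma-1)\gamma'\le m$, because $(\sigma-1)\frac pN\le\frac p2\le l-1$. Also $(r^N\tau)^{1/\gamma'}=r^N\lambda^{1-1/\rho}$. H\"older's inequality and \eqref{cov1} give
\[
\iint_Ahu^{\sigma-1}\,dx\,dt\le C\|h\|_{L^\gamma(\Q_R)}\lambda^{-1/\rho}\lambda^\sigma r^NY_j^{\frac N{N+p}}.
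\]
By \eqref{small} and \eqref{Z}, the right-hand side of \eqref{en} is thus at most $CZ\lambda^\sigma r^N$.

On the left-hand side, $\Psi(w)\ge c\lambda^\sigma$ and $\psi'(w)\ge(\sigma-1)u^{\sigma-2}$ where $u>3\lambda$. Since $\bar t$ is arbitrary, we obtain, for all $\lambda\ge\lambda_j$ and all $\bar x$,
\begin{equation}\label{sparse}
\big|\{u(\cdot,t)>3\lambda\}\cap B_{2r_\lambda}(\bar x)\cap B_{\hat R_j}\big|\le C_0Zr_\lambda^N\quad\text{for }-\hat R_j^p<t<0.
\end{equation}
We also obtain
\begin{equation}\label{grad}
\iint_{G\cap\{u>3\lambda\}}u^{\sigma-2}|\nabla u|^p\,dx\,dt\le C_0Z\lambda^\sigma r_\lambda^N.
\end{equation}

\textbf{Step 2: the gain.}
Fix $\lambda\ge\lambda_j$ and $z=(\bar x,\bar t)$, and let
\[
U=B_{r_\lambda}(\bar x)\cap B_{R_{j+1}},\qquad U'=B_{2r_\lambda}(\bar x)\cap B_{\hat R_j}.
\]
Fix a time $t\in(-R_{j+1}^p,0)$ at which $u(\cdot,t)\in W^{1,p}(B_R)$. For $\mu=2^i\lambda$, $i\ge0$, define $\varrho$ by $|B_\varrho|=2C_0Zr_\mu^N$. By \eqref{Z}, $\varrho\le2^{-j-4}r_\mu$ if $\eps_0$ is small. Hence $B_\varrho(x)\subset U'\cap B_{2r_\mu}(x)$ for every $x\in U$. By \eqref{sparse} at the level $\mu$ and the center $x$, we have $u\le3\mu$ on at least half of $B_\varrho(x)$.

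Let $v=\min\{(u-3\mu)_+,3\mu\}$. If $x\in U$ and $u(x)>6\mu$, then
\[
(3\mu)^p\le2\fint_{B_\varrho}|v(x+y)-v(x)|^p\,dy.
\]
Integrating in $x$ and using \eqref{trans}, we get
\[
\mu^p|\{u>6\mu\}\cap U|\le C\varrho^p\int_{U'\cap\{3\mu<u<6\mu\}}|\nabla u|^p\,dx.
\]
We multiply by $\mu^{m-p}$, note that $\varrho^p\mu^{m-p}=CZ^{p/N}R^p\mu^{\sigma-2}$, and sum over $i$. This yields
\[
\int_{U\cap\{u>6\lambda\}}u^m\,dx\le CZ^{p/N}R^p\int_{U'\cap\{u>3\lambda\}}u^{\sigma-2}|\nabla u|^p\,dx.
\]
We integrate in time and use \eqref{grad} together with $R^p\lambda^\sigma=\lambda^m\tau_\lambda$:
\[
\iint_{\Cy_\lambda(z)\cap\Q_{R_{j+1}}\cap\{u>6\lambda\}}u^m\,dx\,dt\le CZ^{1+p/N}\lambda^m|\Cy_\lambda|.
\]
Now $b>6$, $\Cy_{b\lambda}(z)\subset\Cy_\lambda(z)$ and $|\Cy_{b\lambda}|=b^{-m_*}|\Cy_\lambda|$. Therefore
\[
Y_{j+1}\le CZ^{1+p/N}=C\eps^{1+p/N}\theta^j\le\eps\theta^{j+1}
\]
if $\eps_0$ is small. None of the restrictions on $\eps_0$ depends on $j$, so the induction is complete.

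\textbf{Step 3: conclusion.}
Covering $\Cy_k(z)$ by $C|\Cy_k|/|\Cy_{\lambda_j}|$ cylinders of level $\lambda_j$, we find
\[
|\Cy_k(z)\cap\Q_{3R/4}\cap\{u>\lambda_j\}|\le C\eps\theta^j|\Cy_k|.
\]
Multiplying by $\lambda_{j+1}^M$ and summing over $j$ proves the lemma, since $b^M\theta<1$.
\end{proof}

\begin{Lemma}\label{DG}(\textbf{De Giorgi lemma})
Let $u$ be a weak subsolution of \eqref{eq}. Let $0<r\le1$, $\delta>0$, $\mu\in\R$, $\tau=\delta^{2-p}r^p$ and $Q=B_r(x_1)\times(t_1-\tau,t_1)\Subset\Om_T$. Assume that $\fint_Q(u-\mu)_+^M\,dx\,dt\le\delta^M$ and
\begin{equation}\label{gDG}
|g(x,t,u)|\le h+\Lambda\frac\delta\tau\Big(2+\frac{u-\mu}\delta\Big)^{l-1}\quad\text{a.e. in }Q\cap\{u>\mu\}.
\end{equation}
Then, with $C=C(N,p,s,\Lambda,l)$, almost everywhere in $B_{r/2}(x_1)\times(t_1-2^{-p}\tau,t_1)$ we have
\[
u\le\mu+C\delta+C\Tail\big((u-\mu)_+;x_1,r,(t_1-\tau,t_1)\big)+C\|h\|_{\gamma,\rho,Q}^\rho.
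\]
\end{Lemma}

\begin{proof}
The function $v(x,t)=\delta^{-1}\big(u(x_1+rx,t_1+\tau t)-\mu\big)$ is a subsolution in $\Q_1$ of an equation satisfying \eqref{A} and \eqref{B}, with kernel at most $\Lambda r^{p-ps}|x-y|^{-N-ps}$. On $\{v>0\}$ its source is bounded by $\Lambda(2+v)^{l-1}+\tilde h$, where $\tilde h(x,t)=\tau\delta^{-1}h(x_1+rx,t_1+\tau t)$. Put
\[
F_0(t)=Cr^{p-ps}\int_{\R^N\setminus B_1}\frac{v_+^{p-1}}{|y|^{N+ps}}\,dy,\qquad f(t)=\int_{B_1}v_+^{p-1}\,dy.
\]
A change of variables gives $\fint_{\Q_1}v_+^M\le1$ and
\begin{equation}\label{resc}
\|\tilde h\|_{\gamma,\rho,\Q_1}^\rho=\frac1\delta\|h\|_{\gamma,\rho,Q}^\rho,\qquad\int_{-1}^0F_0\,dt=\frac C\delta\Tail\big((u-\mu)_+;x_1,r,(t_1-\tau,t_1)\big).
\end{equation}

Let $q=p\kappa$, $b=2^{N+p}$, $\theta=(2b)^{-2(N+2)}$, $V_j=\theta^j|\Q_1|$ and $R_j=\frac12+2^{-j-2}$. We construct numbers $0=k_0<k_1<\dots$ such that
\[
w_j=\Big(v-k_j-\int_{-1}^tF_0\Big)_+\quad\text{and}\quad A_j=\Q_{R_j}\cap\{w_j>0\}
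\]
satisfy $|A_j|\le V_j$. This is trivial for $j=0$. Suppose that $k_j$ has been found.

Take a cutoff $\xi$ that equals $1$ on $\Q_{R_{j+1}}$, vanishes for $t=-R_j^p$ and for $|x|\ge\frac12(R_j+R_{j+1})$, and has derivatives at most $C2^j$. We apply Lemma \ref{energy} with $\sigma=2$, $\lambda=1$, $D=B_{R_j}$ and $F=F_0+Cb^jf$. For $W=w_j\xi^p$ it gives
\[
\sup_t\int W^2\,dx+\iint|\nabla W|^p\,dx\,dt\le Cb^j\iint_{A_j}\big((2+v)^l+fv\big)\,dx\,dt+C\iint_{A_j}\tilde hW\,dx\,dt.
\]
Since $M=2l\gamma$ and $l\ge p$, the functions $(2+v_+)^l$ and $fv_+$ have norm at most $C$ in $L^{2\gamma}(\Q_1)$. Put
\[
H_j=\Big(\int_0^{V_j}\tilde h^\sharp(V)^{q'}\,dV\Big)^{1/q'},\qquad\alpha=\frac{1+p/N}q=\frac\gamma{N+2}<1.
\]
H\"older's inequality and Lemma \ref{sob} yield
\[
\|W\|_{L^q}\le C\Big(b^jV_j^{1-\frac1{2\gamma}}+H_j\|W\|_{L^q}\Big)^\alpha.
\]
As $\frac\alpha{1-\alpha}=\rho$, it follows that
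\[
\|W\|_{L^q}\le\omega_j:=Cb^jV_j^{\alpha(1-\frac1{2\gamma})}+CH_j^\rho.
\]
We define $k_{j+1}=k_j+\omega_jV_{j+1}^{-1/q}$. On $A_{j+1}$ we have $W>k_{j+1}-k_j$, so $|A_{j+1}|\le V_{j+1}$ by Chebyshev's inequality.

It remains to sum the increments. Since $\alpha(1-\frac1{2\gamma})-\frac1q=\frac1{2(N+2)}$, the choice of $\theta$ gives
\[
k_{j+1}-k_j\le C2^{-j}+CV_j^{-1/q}H_j^\rho.
\]
Put $h_i=V_i^{1/\gamma}\tilde h^\sharp(V_i)$, so that $\sum_ih_i^\rho\le C\|\tilde h\|_{\gamma,\rho,\Q_1}^\rho$. Using $\frac1{q'}-\frac1\gamma=\frac1{q\rho}$, we find
\[
H_j\le C\Big(\sum_{i>j}\big(V_i^{\frac1{q\rho}}h_i\big)^{q'}\Big)^{1/q'}\le CV_j^{\frac1{q\rho}}\sup_{i>j}\theta^{\frac{i-j}{2q\rho}}h_i.
\]
Hence $V_j^{-1/q}H_j^\rho\le C\sum_{i>j}\theta^{(i-j)/(2q)}h_i^\rho$, and so $\sup_jk_j\le C+C\|\tilde h\|_{\gamma,\rho,\Q_1}^\rho$. Since $|A_j|\to0$, we have $v\le\sup_jk_j+\int_{-1}^0F_0\,dt$ almost everywhere in $\Q_{1/2}$. The claim follows from \eqref{resc}.
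\end{proof}

\section{Semicontinuity and pointwise behavior}

For a function $u$ that is locally bounded above, the regularization $u^*(z_0)=\esslimsup_{z\to z_0}u(z)$ is upper semicontinuous. Lebesgue points are taken with respect to the cylinders $B_r(x)\times(t-r^p,t+r^p)$.

\begin{Theorem}\label{usc}(\textbf{Upper semicontinuity and pointwise behavior})
Let $1<p<\infty$ and let $u$ be a weak subsolution of \eqref{eq} that is locally bounded above in $\Om_T$, which is automatic if $l\le p\kappa$. Then, for every $z_0=(x_0,t_0)\in\Om_T$,
\begin{equation}\label{dens}
u^*(z_0)=\inf\Big\{\mu\in\R:\ \liminf_{r\to0}\frac{|\{u>\mu\}\cap\Q_r(z_0)|}{|\Q_r|}=0\Big\}.
\end{equation}
In particular, $u^*=u$ at every Lebesgue point of $u$, and
\[
u^*(z_0)=\esslimsup_{(x,t)\to z_0,\ t<t_0}u(x,t).
\]
\end{Theorem}

\begin{proof}
Every $\mu>u^*(z_0)$ belongs to the set in \eqref{dens}. Conversely, let $\mu$ belong to this set, and let $r_i\to0$ be radii along which the density tends to zero. Choose $L>\mu$ and $R_0>0$ such that $u\le L$ in $B_{R_0}(x_0)$ for times near $t_0$.

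Fix $\delta>0$, and then $0<\eta<2^{-p}$ with $\eta(L-\mu)^M\le\delta^M/2$. Put
\[
r=\min\{1,\delta^{\frac{p-2}p}\}\,r_i,\qquad\tau=\delta^{2-p}r^p,\qquad t_1=t_0+\eta\tau,\qquad Q=B_r(x_0)\times(t_1-\tau,t_1).
\]
The part of $Q$ before $t_0$ lies in $\Q_{r_i}(z_0)$, and $|Q|/|\Q_{r_i}|$ does not depend on $i$. Hence, for large $i$,
\[
\fint_Q(u-\mu)_+^M\,dx\,dt\le(L-\mu)^M(\eta+o(1))\le\delta^M.
\]
Condition \eqref{gDG} also holds for large $i$, because $u$ is bounded on $Q\cap\{u>\mu\}$ and $\delta/\tau\to\infty$. Furthermore $\|h\|_{\gamma,\rho,Q}\to0$, and the tail in Lemma \ref{DG} is at most
\[
C(L-\mu)^{p-1}\delta^{2-p}r^{p-ps}+\Tail\big((u-\mu)_+;x_0,R_0,(t_1-\tau,t_1)\big),
\]
which tends to zero. The set $B_{r/2}(x_0)\times(t_1-2^{-p}\tau,t_1)$ is a neighborhood of $z_0$. Thus Lemma \ref{DG} gives $u^*(z_0)\le\mu+C\delta$, with $C$ independent of $\delta$. Letting $\delta\to0$ proves \eqref{dens}.

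At a Lebesgue point the right-hand side of \eqref{dens} is at most $u(z_0)$, while $u(z_0)\le u^*(z_0)$ is clear. The last formula holds because every $\mu$ above its right-hand side belongs to the set in \eqref{dens}.
\end{proof}

Applied to $-u$, the theorem gives a lower semicontinuous representative, determined by earlier times, of every supersolution that is locally bounded below.

\section{Sharpness of the results}

The first two examples concern the mixed model equation \eqref{model}. The last three have $K=0$, so they show sharpness within the class \eqref{A}--\eqref{g}.

\begin{Example}(\textbf{Integrability of $u$})
Let $p<\frac{2N}{N+2}$, so that $2\beta<N$. We adapt the known singular solution of the local equation, see \cite[Section 1.2]{BDGL}. The function $f=|x|^{-\beta}$ belongs to $W^{1,p}_\loc\cap L^2_\loc$, has finite tail, and satisfies $-\Delta_pf=\beta^{p-1}(N-\beta)f$. The distribution $(-\Delta_p)^sf$ is radial and homogeneous of degree $p-ps-\beta>-N$, so it equals $c|x|^{p-ps}f$ for some $c\in\R$. With $C_0=\beta^{p-1}(N-\beta)+|c|$, the function
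\[
u(x,t)=\big((2-p)C_0(T-t)\big)^{\frac1{2-p}}|x|^{-\beta}
\]
is a subsolution of \eqref{model} in $B_1\times(0,T)$. It is unbounded at every time, yet $|\{u>\lambda\}|\le C\lambda^{-N(2-p)/p}$. Hence the limits in \eqref{marc} and \eqref{morrey} cannot be replaced by boundedness, and the exponent $\frac{N(2-p)}p$ cannot be lowered.
\end{Example}

\begin{Example}(\textbf{The tail})
This example is of a type familiar from \cite{KW}. For $L>0$ and small $\epsilon>0$ let $f=L\epsilon^{-1}\chi_{(t_0-\epsilon,t_0)}$ and
\[
u(x,t)=c\int_0^tf+f(t)^{\frac1{p-1}}\chi_{\R^N\setminus B_2}(x).
\]
For a small constant $c=c(N,p,s)>0$ we have $(-\Delta_p)^su\le-cf$ in $B_1$, so $u$ is a subsolution of \eqref{model} there. Its supremum over $\Q_{R/2}(0,t_0)$ is $cL$. As $\epsilon\to0$, $u$ tends to zero in $L^m(\Q_R(0,t_0))$ for every finite $m$. The inner integral in the tail tends to zero in $L^a(t_0-R^p,t_0)$ for every $a<1$. Thus integrability in time cannot be weakened to any such $L^a$ condition in \eqref{est}.
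\end{Example}

\begin{Example}(\textbf{The growth of $g$})
Let $l>\max\{2,p\kappa\}$ and $\nu=\frac p{l-p}$. For large $A$ put $A'=\frac A{\nu(l-2)}$ and
\[
u(x,t)=\big(|x|^A+|t-t_0|^{A'}\big)^{-\nu/A}.
\]
Differentiation gives $|\partial_tu|+|\Delta_pu|\le Cu^{l-1}$ and $|\nabla u|^p\le Cu^l$ for $t\ne t_0$. Also $|\{u>\lambda\}|=c\lambda^{-m_*}$ with $m_*>l$, and $u\le|x|^{-\nu}$ with $2\nu<N$. Hence $u$ has the regularity required in Definition \ref{def}. It is an unbounded weak solution of $\partial_tu-\Delta_pu=c(x,t)|u|^{l-1}$ with a bounded coefficient $c$. So the range of $l$ in Theorem \ref{leb}(a) and the exponent $m_*$ in Theorem \ref{leb}(b) are optimal.
\end{Example}

\begin{Example}(\textbf{The source $h$})
Take a radial $C^1$ function $\varphi\ge0$ that equals $1$ in $B_{1/2}$, is supported in $B_1$, and is such that $|\nabla\varphi|^{p-2}\nabla\varphi$ is smooth. Take $0\le\eta\in C_c^\infty(-1,1)$ with $\eta=1$ on $[-\frac12,\frac12]$. Let $\tau_j=j^{p-2}4^{-jp}$, $Q_j=B_{4^{-j}}\times(t_0-\tau_j,t_0+\tau_j)$ and
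\[
u(x,t)=\sum_{j\ge1}\frac1j\,\varphi(4^jx)\,\eta\Big(\frac{t-t_0}{\tau_j}\Big).
\]
Since $\tau_{j+1}\le\tau_j/4$, only the $j$-th term is nonconstant on $Q_j\setminus Q_{j+1}$. There $|\partial_tu-\Delta_pu|\le Cj^{1-p}4^{jp}$, and $j^{1-p}4^{jp}|Q_j|^{1/\gamma}=cj^{-1/\rho}$. Hence $\partial_tu-\Delta_pu\in L^{\gamma,\tilde\rho}$ for every $\tilde\rho>\rho$. The function $u$ has finite energy and belongs to every $L^m$ with $m<\infty$, but it is unbounded. Thus neither index in $L^{\gamma,\rho}$ can be relaxed.
\end{Example}

\begin{Example}(\textbf{The Morrey exponent})
We show that Theorems \ref{main} and \ref{slice} fail for $l=2$ and $m=1$. Let $n\ge2$, $N>2n$ and $p=\frac{2n}{n+1}$, so that $\beta=n$. Write $x=(x',x'')\in\R^n\times\R^{N-n}$, and take $T=1$, $g=0$ and
\[
\mathcal B(\zeta)=\big(|\zeta'|^{p-2}\zeta',|\zeta''|^{p-2}\zeta''\big).
\]
For $0<a\le1$ put $\omega=n^{p-1}a^{p-2}$ and consider the Barenblatt type profile
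\[
U_a(x',t)=a\big(e^{p'\omega(t-1)}+|x'|^{p'}\big)^{-n/p'}.
\]
Since $(\frac n{p'}+1)(p-1)=\frac n{p'}$, we have $|\nabla U_a|^{p-2}\nabla U_a=-\omega x'U_a$. Also $\partial_tU_a=-\omega\Div(x'U_a)$, so $\partial_tU_a=\Delta_pU_a$. For $0<t<1$,
\[
\int_{|x'|<1}U_a\,dx'\le Ca(1+\omega)\le Ca^{p-1},\qquad U_a(0,t)=ae^{n\omega(1-t)}\to\infty\quad\text{as }a\to0.
\]
For $|x''|<1$ let $\Gamma=ce^t(1-|x''|^{p'})^{-n}$. Then $\Delta_p\Gamma\le Cc^{p-2}\Gamma\le\partial_t\Gamma$ if $c\ge1$ is large. Hence $U_a-\Gamma$ is a subsolution, and so is $v_a=(U_a-\Gamma)_+$, extended by zero to $|x''|\ge1$. The function $v_a$ is Lipschitz, is supported in $\{|x'|\le1,\ |x''|\le1\}$, and satisfies
\begin{equation}\label{va}
\sup_{x,r,t}\ r^n\fint_{B_r(x)}v_a(y,t)\,dy\le Ca^{p-1}.
\end{equation}

The scaling $v\mapsto\varrho^{-n}v(x/\varrho,t)$ preserves the equation and \eqref{va}. It multiplies $\int v^2$ and $\iint|\nabla v|^p$ by $\varrho^{N-2n}$. Therefore, if $\varrho_j\le2^{-j-3}$ decrease fast enough, the terms of
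\[
u(x,t)=\sum_{j\ge1}\varrho_j^{-n}\,v_{2^{-j}}\Big(\frac{x-2^{-j}e_1}{\varrho_j},t\Big)
\]
have disjoint supports, and $u$ is a weak subsolution. Each term is bounded and $\sum_j2^{-j(p-1)}<\infty$. By \eqref{va},
\[
\lim_{r\to0}\ \sup_{x,t}\ r^n\fint_{B_r(x)}u(y,t)\,dy=0.
\]
Thus, with $m=1$, \eqref{morrey} holds at every time and $\M(k,\Q_R)\to0$ for every cylinder. Nevertheless $u$ is unbounded near $(0,t)$ for every $t\in(0,1)$.
\end{Example}

\begin{Remark}
For $l=2$, $p\le\frac{2N}{N+2}$ and $m=m_*$, the level $k$ in Theorem \ref{leb}(c) depends on the equi-integrability of $u_+^{m_*}$ and not only on its integral. This cannot be avoided. Let $U$ solve the Cauchy problem for $\partial_tU=\Delta_pU$ with a nonzero datum $0\le U_0\in C_c^\infty(\R^N)$. The solutions $\varrho^{-\beta}U(x/\varrho,t)$ all have the same finite norm in $L^\infty(0,T;L^{m_*}(\R^N))$. For small $t>0$, their suprema near $(0,t)$ tend to infinity as $\varrho\to0$.
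\end{Remark}

\begin{Remark}
Two questions are not settled here. We have shown that the condition $m>l-1$ is optimal only for $l=2$ and the exponents $p$ of the last example. Also, Theorem \ref{slice} gives a sufficient condition on a single time slice, and we do not characterize the slices after which a subsolution must be bounded.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BDGL} V. B\"ogelein, F. Duzaar, U. Gianazza and N. Liao, \emph{Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients}, arXiv:2601.08466.

\bibitem{CHSS} S. Ciani, E. Henriques, M. Savchenko and I. Skrypnik, \emph{Parabolic De Giorgi classes with doubly nonlinear, nonstandard growth: local boundedness under exact integrability assumptions}, preprint.

\bibitem{DF} F. De Filippis, \emph{Local boundedness for weak solutions to fractional porous medium equation}, arXiv:2602.23001.

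\bibitem{DiB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, New York, 1993.

\bibitem{FSZ} Y. Fang, B. Shang and C. Zhang, \emph{Regularity theory for mixed local and nonlocal parabolic $p$-Laplace equations}, arXiv:2107.09825.

\bibitem{GK} P. Garain and J. Kinnunen, \emph{On the regularity theory for mixed local and nonlocal quasilinear parabolic equations}, arXiv:2108.02986.

\bibitem{Kar} D. Kar, \emph{Mixed local-nonlocal parabolic equations in Heisenberg group: Harnack inequality with an optimal tail}, arXiv:2606.15342.

\bibitem{KW} M. Kassmann and M. Weidner, \emph{The parabolic Harnack inequality for nonlocal equations}, Duke Math. J. 173 (2024).

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994).

\bibitem{KWZ} T. Kumagai, J. Wang and M.-g. Zhang, \emph{Local boundedness of solutions to parabolic equations associated with fractional $p$-Laplacian type operators}, arXiv:2412.03770.

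\bibitem{L1} N. Liao, \emph{Regularity of weak supersolutions to elliptic and parabolic equations: lower semicontinuity and pointwise behavior}, J. Math. Pures Appl. 147 (2021).

\bibitem{L2} N. Liao, \emph{On the modulus of continuity of solutions to nonlocal parabolic equations}, J. Lond. Math. Soc. 110 (2024).

\bibitem{LSS} V. Liskevich, I. I. Skrypnik and Z. Sobol, \emph{Estimates of solutions for the parabolic $p$-Laplacian equation with measure via parabolic nonlinear potentials}, arXiv:1205.1445.

\bibitem{RSZ} V. R\u adulescu, B. Shang and C. Zhang, \emph{Harnack inequality for doubly nonlinear mixed local and nonlocal parabolic equations}, arXiv:2406.03889.

\bibitem{S} P. Souplet, \emph{Morrey spaces and classification of global solutions for a supercritical semilinear heat equation in $\R^n$}, arXiv:1604.01667.

\bibitem{V1} J. L. V\'azquez, \emph{Smoothing and decay estimates for nonlinear diffusion equations}, Oxford University Press, 2006.

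\bibitem{V2} J. L. V\'azquez, \emph{Growing solutions of the fractional $p$-Laplacian equation in the fast diffusion range}, arXiv:2103.00552.

\end{thebibliography}

\end{document}
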